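\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Db}{\overline{D}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Even solutions of the mean field equation]{Classification of Even Solutions of the Mean Field Equation and Rigidity of Hawking Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the even solutions of $\Delta u=\lambda(1-e^u)$ on $S^2$ for $4<\lambda\le 8$: when $\lambda\ne6$, there is exactly one nonzero even solution up to rotation. The bound $8$ is optimal. The same classification holds for axially symmetric solutions and, with no symmetry assumption, for solutions with $e^u\ge(\lambda-3)^2/(6\lambda)$. It follows that the Hawking mass is rigid for stable constant mean curvature (CMC) spheres whose Gaussian curvature satisfies $K_\Sigma|\Sigma|\ge-20\pi$.
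\end{abstract}
\maketitle

\section{Introduction}
Let $(S^2,g_0)$ be the unit sphere and $d\omega$ its area form divided by $4\pi$. We study the mean field equation $\frac\alpha2\Delta u+e^u-1=0$, which for $\lambda=2/\alpha$ reads
\begin{equation}\label{eq}
\Delta u=\lambda(1-e^u)\quad\text{on } S^2.
\end{equation}
Its solutions are the critical points, normalized by $\int e^ud\omega=1$, of
$$J_\lambda(u)=\frac1{2\lambda}\int|\nabla u|^2d\omega+\int u\,d\omega-\ln\int e^ud\omega .$$
Gui and Moradifam \cite{GM1} showed that zero is the only solution for $2<\lambda\le4$. For $4<\lambda<6$, Lin \cite{Lin} found nonzero axially symmetric solutions; see \cite{DET} for further existence results. We call $u$ even if $u(x)=u(-x)$. Shi, Sun, Tian and Wei proved the following.

\begin{lem}[{\cite[Theorem 1]{SSTW}}]\label{sstw}
If $2<\lambda\le8$, every even solution of \eqref{eq} is axially symmetric. If $\lambda=6$, it is zero.
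\end{lem}

They also sketched a proof that the nonzero axially symmetric solution is unique for $\lambda$ near $6$, asked for the exact number of solutions, and conjectured that all solutions are even when $4<\lambda\le6$. In that range, Gui, Hang, Moradifam and Wang \cite{GHMW} deduced axial symmetry from several other hypotheses, and noted that they did not know whether the resulting solutions are even. Recently Gui and Moradifam \cite{GM2} deduced axial symmetry for $4<\lambda\le 6$ from the condition
\begin{itemize}
\item[$(\mathcal H)$] on every great circle, the normal derivative of $u$ vanishes somewhere.
\end{itemize}

Our first result gives the exact count, shows that axial symmetry implies evenness, and allows a lower bound in place of any symmetry.

\begin{thm}\label{main}
Let $4<\lambda\le8$.
\begin{enumerate}
\item If $\lambda\ne6$, exactly one nonzero solution $u_\lambda$ of \eqref{eq} depends only on $x_3$. It is even. It is strictly increasing in $|x_3|$ if $\lambda<6$, and strictly decreasing if $\lambda>6$. We put $u_6=0$.
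\item Let $u$ be a solution of \eqref{eq} satisfying one of these conditions:
\begin{enumerate}
\item $u$ is even;
\item $u$ is axially symmetric;
\item $u(x)+u(-x)\ge2\ln\dfrac{(\lambda-3)^2}{6\lambda}$ for all $x\in S^2$.
\end{enumerate}
Then $u=0$, or $u=u_\lambda\circ R$ for a rotation $R$.
\end{enumerate}
\end{thm}

Combining case (b) with \cite{GM2}, we get:

\begin{cor}\label{corH}
If $4<\lambda\le6$, a solution satisfying $(\mathcal H)$ is zero or a rotation of $u_\lambda$.
\end{cor}

The range $\lambda\le8$ cannot be enlarged in Theorem \ref{main}(2)(a) or in Lemma \ref{sstw}.

\begin{thm}\label{sharp}
There is $\delta>0$ such that, for every $\lambda\in(8,8+\delta)$, equation \eqref{eq} has an even solution which is not axially symmetric.
\end{thm}

Gui and Hu \cite{GH} constructed solutions without axial symmetry for $\lambda$ near $8$. Those concentrate at the vertices of a tetrahedron, so they are not even.

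The proof of case (c) rests on an integral identity for the difference of two solutions. It applies the Bochner formula and H\"ormander's $L^2$ method \cite{Ho} to the traceless tensor of Obata's argument \cite{Ob}. For case (b) we compare two solutions at equal heights, in the spirit of the monotone separation theorem of Peletier and Serrin \cite{PS}. We also use the following known consequence of Bol's inequality (\cite[Lemma 3.1]{Lin1}, \cite[Lemma 2]{SSTW}).

\begin{lem}\label{bol}
Let $U\subset\mathbb R^2$ be a bounded simply connected domain, and let $v\in C^2(\overline U)$ satisfy $\Delta v+e^v>0$ on $\overline U$. If the first Dirichlet eigenvalue of $-\Delta-e^v$ on $U$ is at most $0$, then $\int_Ue^v>4\pi$.
\end{lem}

The case $\lambda=6$ is tied to general relativity. Christodoulou and Yau \cite{CY} showed that a stable CMC sphere has nonnegative Hawking mass when the ambient scalar curvature is nonnegative. Bartnik \cite{Bar} asked about the case of equality, and Sun \cite{Sun} reduced it to \eqref{eq} with $\lambda=6$. Rigidity is known for nearly round spheres \cite{Sun}, under even symmetry or the upper bound $K_\Sigma|\Sigma|/4\pi\le2$ \cite{SSTW}, and under the hypotheses of \cite{GHMW,GM2}. Theorem \ref{main} gives it under a lower bound.

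\begin{thm}\label{hawking}
Let $(M,g)$ be a complete three-manifold with scalar curvature $R(g)\ge0$. Let $\Omega\subset M$ be a compact orientable domain whose boundary $\Sigma$ is a stable CMC sphere with $H>0$ and $m_H(\Sigma)=0$. If
$$K_\Sigma\,\frac{|\Sigma|}{4\pi}\ge-5,$$
then $\Omega$ is isometric to a Euclidean ball. In particular, this holds whenever $\Sigma$ has nonnegative Gaussian curvature.
\end{thm}

\begin{rem}
We do not prove the conjecture of \cite{SSTW}, or the rigidity of Hawking mass, without an extra hypothesis. Section \ref{final} describes what is left.
\end{rem}

\section{Preliminaries}

\begin{defn}
Let $\Sigma=\partial\Omega\subset(M,g)$ have outer unit normal $\nu$, second fundamental form $A$ and mean curvature $H$. Its Hawking mass is
$$m_H(\Sigma)=\frac{|\Sigma|^{1/2}}{(16\pi)^{3/2}}\Big(16\pi-\int_\Sigma H^2\Big).$$
A CMC surface is stable if $\int_\Sigma|\nabla f|^2\ge\int_\Sigma(|A|^2+\mathrm{Ric}(\nu,\nu))f^2$ for all $f$ of mean zero.
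\end{defn}

Let $\zeta$ be a stereographic coordinate on $S^2$ and $P=1+|\zeta|^2$.

\begin{defn}
A field of spin $s\in\mathbb Z$ is a smooth section $q\,d\zeta^s$ of the $s$-th power of the canonical bundle. We represent it by $f=P^sq$, so that $|f|$ is a function on $S^2$, and we set
$$Df=P^{1-s}\partial_\zeta(P^sf),\qquad \Db f=P^{1+s}\partial_{\bar\zeta}(P^{-s}f).$$
\end{defn}

These are the $(1,0)$ and $(0,1)$ parts of the Levi-Civita connection. They produce fields of spin $s+1$ and $s-1$, and they obey the Leibniz rule. The formal adjoint of $\Db$ in $L^2(d\omega)$ is $-D$. A direct computation gives
\begin{equation}\label{comm}
\Db Df-D\Db f=2sf,\qquad\text{and}\qquad \Db Df=\Delta f\ \text{ when } s=0.
\end{equation}
For a positive function $\rho$, put $D_\rho f=\rho^{-1}D(\rho f)$. Then $-D_\rho$ is the adjoint of $\Db$ in $L^2(\rho\,d\omega)$.

\begin{lem}
For every field $f$ of spin $s$,
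\begin{equation}\label{bochner}
\int\rho|\Db f|^2d\omega=\int\rho|D_\rho f|^2d\omega+\int\rho\,(2s+\Delta\ln\rho)|f|^2d\omega .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{comm}, $\Db D_\rho f-D_\rho\Db f=(2s+\Delta\ln\rho)f$. Multiply by $\rho\bar f$ and integrate by parts.
\end{proof}

\begin{lem}\label{primitive}
Let $\beta$ have spin $2$, and suppose $\Db\beta=Dw$ for a function $w$ orthogonal to the spherical harmonics of degree $2$. Then $\beta=\Db\Gamma$ for a field $\Gamma$ of spin $3$.
\end{lem}
\begin{proof}
Since $\Db$ is elliptic, it suffices to show that $\beta$ is orthogonal to the kernel of $D$ on fields of spin $2$. If $f$ lies in this kernel, then $P^2f$ is antiholomorphic and $f$ is bounded. So $P^2f$ is a polynomial in $\bar\zeta$ of degree at most $4$, and the kernel has dimension at most $5$.

Let $Y$ be a complex spherical harmonic of degree $2$. By \eqref{comm}, $\Db D^2Y=D(\Delta+2)Y=-4DY$. Hence $Y\mapsto D^2Y$ is injective, and $\int|\Db D^2Y|^2d\omega=4\int|D^2Y|^2d\omega$. Now \eqref{bochner} with $\rho=1$ gives $D^3Y=0$. So the fields $D^2Y$ make up the whole kernel. Finally, since $4D^2Y=-D\Db D^2Y$,
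$$4\int\beta\,\overline{D^2Y}\,d\omega=\int\Db\beta\;\overline{\Db D^2Y}\,d\omega=-4\int Dw\,\overline{DY}\,d\omega=-24\int w\overline Y\,d\omega=0.\qedhere$$
\end{proof}

\section{Integral identities for \eqref{eq}}

We begin with two solutions that need not have any symmetry.

\begin{proposition}\label{two}
Let $\lambda>3$, and let $u_1,u_2$ solve \eqref{eq}. Suppose that $u_1-u_2$ is orthogonal to the spherical harmonics of degree $2$, and that
$$u_1+u_2\ge2\ln\frac{(\lambda-3)^2}{6\lambda}\quad\text{on }S^2.$$
Then $u_1=u_2$.
\end{proposition}
\begin{proof}
For a solution $u$, put $b=D^2u-\frac12(Du)^2$. By \eqref{comm} and \eqref{eq},
$$\Db b=D\Delta u+2Du-\Delta u\,Du=-(\lambda-2)Du.$$
Let $w=u_1-u_2$, $\rho=e^{-(u_1+u_2)/2}$ and $\beta=b_1-b_2$. Then
\begin{equation}\label{system}
\beta=D_\rho Dw,\qquad \Db\beta=-(\lambda-2)Dw,\qquad \rho\,\Delta\ln\rho=\lambda\cosh\frac w2-\lambda\rho .
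\end{equation}
The first two equations give $D_\rho\Db\beta=-(\lambda-2)\beta$, so
$$\int\rho|\Db\beta|^2d\omega=(\lambda-2)\int\rho|\beta|^2d\omega.$$
Write $\gamma=D_\rho\beta$. Formula \eqref{bochner} with $s=2$ now becomes
$$\int\rho|\gamma|^2d\omega+\lambda\int\cosh\frac w2\,|\beta|^2d\omega=2(\lambda-3)\int\rho|\beta|^2d\omega .$$
By Lemma \ref{primitive}, $\beta=\Db\Gamma$ with $\Gamma$ of spin $3$, and therefore $\int\rho|\beta|^2d\omega=-\int\rho\,\Gamma\bar\gamma\,d\omega$. Completing the square, we obtain
\begin{equation}\label{key}
\int\rho\,|\gamma+(\lambda-3)\Gamma|^2d\omega+\lambda\int\cosh\frac w2\,|\beta|^2d\omega=(\lambda-3)^2\int\rho|\Gamma|^2d\omega .
\end{equation}
The hypothesis says that $(\lambda-3)^2\rho\le6\lambda$. Also, \eqref{bochner} with weight $1$ and $s=3$ gives $6\int|\Gamma|^2d\omega\le\int|\beta|^2d\omega$. So the right side of \eqref{key} is at most $\lambda\int|\beta|^2d\omega$, which forces $(\cosh\frac w2-1)|\beta|^2\equiv0$.

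Thus $\beta=0$ on the open set $\{w\ne0\}$, and $Dw=0$ there by \eqref{system}. Hence $w$ is constant. It is zero because $\int e^{u_1}d\omega=\int e^{u_2}d\omega$.
\end{proof}

Next let $u$ be a solution depending only on $x_3$. In the rest of this section and in the next we write $x$ for $x_3$, regard $u$ as a smooth function on $[-1,1]$, and put
$$n=\frac\lambda2,\qquad z=-\frac12(1-x^2)u',\qquad\phi=e^{-u/2}.$$
Equation \eqref{eq} and its derivative read
\begin{equation}\label{ode}
z'=n(e^u-1),\qquad(1-x^2)z''+2zz'+\lambda z=0 .
\end{equation}
Since $(1-x^2)u'=\lambda\int_x^1(e^u-1)$, Gronwall's inequality shows that $u$ is determined by $u(1)$. In particular, $u(\pm1)\ne0$ and $u'(\pm1)\neq 0$ unless $u\equiv0$. Define
\begin{equation}\label{hdef}
h=(1-x^2)z'+2xz+z^2=(1-x^2)^2\,\frac{\phi''}{\phi}.
\end{equation}
By \eqref{ode},
\begin{equation}\label{hode}
h'=-(\lambda-2)z,\qquad h(\pm1)=0 .
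\end{equation}

\begin{lem}\label{ids}
Let $\lambda>2$.
\begin{enumerate}
\item We have $\int_{-1}^1z=0$ and $(\lambda-6)\int_{-1}^1xz=\int_{-1}^1z^2$.
\item If $z$ vanishes at both ends of an interval $I$, then
$$\int_I(1-x^2)z'^2=(\lambda-1)\int_Iz^2.$$
\item If $u_1,u_2$ are even solutions depending only on $x$, then
$$\int_0^1\phi_1'\phi_2'\,(h_1-h_2)=0.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) The first identity follows from \eqref{hode}. The integral $\int_{-1}^1h$ equals $(\lambda-2)\int xz$ by \eqref{hode}, and equals $\int(4xz+z^2)$ by \eqref{hdef}. This gives the second identity, which for $\lambda=6$ is the one behind \cite[Proposition 1]{SSTW}.

(2) Multiply the second equation in \eqref{ode} by $z$ and integrate by parts. The cubic term is a total derivative.

(3) By \eqref{hdef} and \eqref{hode}, the expressions
$$\phi_1\phi_2''h_1=\frac{\phi_1\phi_2h_1h_2}{(1-x^2)^2},\qquad \phi_1\phi_2'h_1'=-(\lambda-2)(1-x^2)\phi_1'\phi_2'$$
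are symmetric in the two indices. Hence
$$(\phi_1\phi_2'h_1-\phi_2\phi_1'h_2)'=\phi_1'\phi_2'(h_1-h_2).$$
Integrate, using $\phi_i'(0)=0$ and $h_i(1)=0$.
\end{proof}

\section{Solutions of \eqref{eq} for $4<\lambda\le8$}

We first show that a nonzero axially symmetric solution turns only once.

\begin{lem}\label{onezero}
Let $4<\lambda\le8$, and let $u\not\equiv0$ be a solution depending only on $x$. Then $u'$ has exactly one zero in $(-1,1)$, and it changes sign there.
\end{lem}
\begin{proof}
By Lemma \ref{ids}(1), $z$ changes sign. Let $\xi_-\le\xi_+$ be its smallest and largest zeros in $(-1,1)$.

The derivative of $u$ along the Killing field $x_1\partial_3-x_3\partial_1$ is $\psi=x_1u'(x_3)$. It solves $\Delta\psi+\lambda e^u\psi=0$, and it vanishes on the boundary of the half cap $U=\{x_3>\xi_+,\ x_1>0\}$ but not inside. In a stereographic chart centred at the north pole, $v=u+\ln(4\lambda/P^2)$ satisfies, with the Euclidean Laplacian,
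$$\Delta v+e^v=\frac{4(\lambda-2)}{P^2}>0,\qquad\Delta\psi+e^v\psi=0.$$
Lemma \ref{bol} therefore gives
$$4\pi<\int_Ue^v=\pi\lambda\int_{\xi_+}^1e^u=\pi\lambda(1-\xi_+).$$
The last equality holds by \eqref{ode}, as $z(\xi_+)=z(1)=0$. So $\xi_+<\frac12$, and likewise $\xi_->-\frac12$.

If $\xi_-<\xi_+$, then Lemma \ref{ids}(2) and Wirtinger's inequality on $(\xi_-,\xi_+)$ give $\lambda-1\ge\frac34\pi^2>7$, a contradiction.
\end{proof}

We say that a solution $u=u(x)$ has a \emph{cap of sign} $\ve\in\{\pm1\}$ on $[\xi,1]$ if $-1<\xi<1$, $u'(\xi)=0$, and $\ve u'>0$ on $(\xi,1]$. On a cap we use the height $t=\ve u$ as the variable. It ranges from $m=\ve u(\xi)$ to $s=\ve u(1)$. Let $X(t)$ be the inverse function, extended by $1$ for $t\ge s$, and set
$$A=1-X^2,\qquad Z=|z(X)|,\qquad f(t)=\ve(e^{\ve t}-1).$$
The function $f$ is increasing and has the sign of $t$. On $(m,s)$ we have
$$z=-\ve Z,\qquad X'=\frac{A}{2Z},\qquad z'(X)=n\ve f.$$
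So $(Z^2)'=-nAf$, and \eqref{hode} gives $h(X)=-\ve(n-1)\int_t^\infty A$. With \eqref{hdef}, this yields, for $m\le t\le s$,
\begin{align}
n\int_t^\infty Af&=Z^2,\label{lev1}\\
(n-1)\int_t^\infty A&=2XZ-\ve Z^2-nAf.\label{lev2}
\end{align}
Taking $t=m$ in \eqref{lev1} shows that $m<0<s$.

\begin{lem}\label{sep}
Let $\lambda>2$. Suppose that $u_1,u_2$ have caps of the same sign, with $\xi_1+\xi_2=0$ and $s_1>s_2$. Put $m=\max(m_1,m_2)$. Then $X_1=X_2$ at no more than one point of $(m,s_1)$. If there is such a point, then $m_1<m_2$.
\end{lem}
\begin{proof}
For $t>m$ we have $X_1+X_2>\xi_1+\xi_2=0$. So $A_1-A_2$ has the sign of $X_2-X_1$.

On $[s_2,s_1)$ we have $X_1<X_2$. Suppose that $X_1-X_2$ vanishes somewhere in $(m,s_1)$, and let $t_1<s_2$ be its largest zero. Then $A_1>A_2$ on $(t_1,s_1)$. Also $X_1'(t_1)\le X_2'(t_1)$, which means $Z_1(t_1)\ge Z_2(t_1)$. Equality would give $u_1,u_2$ the same Cauchy data, so $Z_1(t_1)>Z_2(t_1)$.

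Consider any interval $(t_0,t_1]$, with $t_0\ge m$, on which $Z_1>Z_2$. At each zero of $X_1-X_2$ in this interval, its derivative is negative. So $t_1$ is the only such zero, and
\begin{equation}\label{order}
X_1>X_2,\qquad A_1<A_2\qquad\text{on }(t_0,t_1).
\end{equation}
It therefore suffices to prove that $Z_1>Z_2$ on all of $[m,t_1]$. The zero $t_1$ is then unique, and $Z_1(m)>0$ gives $m_1<m=m_2$.

If this fails, let $t_0\in[m,t_1)$ be the largest point where $Z_1=Z_2$. Then \eqref{order} holds.

Suppose $t_0<0$. Then $(Z_1^2-Z_2^2)'=-n(A_1-A_2)f<0$ just to the right of $t_0$. So $Z_1<Z_2$ there, which is impossible.

Suppose $t_0\ge0$. Subtract \eqref{lev1} and \eqref{lev2} for the two solutions at $t_0$:
\begin{align*}
\int_{t_0}^\infty(A_1-A_2)f&=0,\\
(n-1)\int_{t_0}^\infty(A_1-A_2)&=\big[2Z_1(X_1-X_2)-nf\,(A_1-A_2)\big]_{t=t_0}\ge0 .
\end{align*}
Since $f(t_1)>0$, it follows that
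$$\int_{t_0}^\infty(A_1-A_2)\big(f-f(t_1)\big)\le0.$$
But the integrand is positive on $(t_0,t_1)$ and nonnegative beyond $t_1$. This contradiction proves the lemma.
\end{proof}

\begin{proposition}\label{axial}
Let $4<\lambda\le8$. At most one nonzero solution depends only on $x$, and there is none if $\lambda=6$. Such a solution is even, and $(6-\lambda)u'>0$ on $(0,1]$.
\end{proposition}
\begin{proof}
Let $u$ be such a solution, and let $\xi$ be the zero of $u'$ from Lemma \ref{onezero}.

\emph{Evenness.} The solutions $u(x)$ and $u(-x)$ have caps of the same sign, on $[\xi,1]$ and $[-\xi,1]$, with the same $m$. If $u(1)\ne u(-1)$, label them so that $s_1>s_2$. As $m_1=m_2$, Lemma \ref{sep} shows that $X_1<X_2$, and hence $A_1>A_2$, throughout $(m,s_1)$. However, at $t=m$ we have $Z_1=Z_2=0$ and $A_1=A_2=1-\xi^2$. So \eqref{lev2} gives $\int_m^\infty A_1=\int_m^\infty A_2$, a contradiction. Thus $u(1)=u(-1)$, so $u$ is even and $\xi=0$.

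\emph{Sign.} Now $xz$ has a fixed sign. By Lemma \ref{ids}(1), $\lambda\ne6$ and $(\lambda-6)z>0$ on $(0,1)$.

\emph{Uniqueness.} Let $u_1\ne u_2$ be two such solutions. They have caps of the same sign on $[0,1]$, and $s_1\ne s_2$. By Lemma \ref{sep}, $u_1-u_2$ has at most one zero in $(0,1)$. The same is then true of $(z_1-z_2)'=n(e^{u_1}-e^{u_2})$. Since $z_1-z_2$ vanishes at $0$ and at $1$, Rolle's theorem shows that it has no zero in $(0,1)$. Hence
$$h_1-h_2=(\lambda-2)\int_x^1(z_1-z_2)$$
has no zero in $(0,1)$. Since $\phi_1'\phi_2'>0$ there, this contradicts Lemma \ref{ids}(3).
\end{proof}

For $\lambda>6$ we obtain the solution variationally, because Section \ref{beyond} needs the sign of its energy.

\begin{lem}\label{exist}
For $\lambda>6$ there is a solution $u$ which depends only on $x$ and has $J_\lambda(u)<0$.
\end{lem}
\begin{proof}
Let $\mathcal C\subset H^1(S^2)$ be the closed convex cone of nonincreasing functions of $|x|$ with mean zero. For $u\in\mathcal C$,
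$$\ln\int e^ud\omega\le u(0)=-\int_0^1(1-x)u'\le\Big(\int|\nabla u|^2d\omega\Big)^{1/2}.$$
So $J_\lambda$ is coercive on $\mathcal C$ and has a minimizer $u$. The minimum is negative: $Y=1-3x^2$ lies in $\mathcal C$, and
$$J_\lambda(\tau Y)=\frac{\tau^2}2\Big(\frac6\lambda-1\Big)\int Y^2d\omega+O(\tau^3).$$

Put $E=e^u/\int e^ud\omega$, and let $v$ be the solution of $-\Delta v=\lambda(E-1)$ with mean zero. The function $E$ is nonincreasing in $|x|$ and has mean one. Therefore $(1-x^2)v'=\lambda\int_x^1(E-1)\le0$ on $[0,1]$, so $v\in\mathcal C$. By Jensen's inequality,
$$\ln\int e^vd\omega-\ln\int e^ud\omega\ge\int(v-u)E\,d\omega=\frac1\lambda\int\nabla v\cdot\nabla(v-u)\,d\omega .$$
Hence $J_\lambda(v)\le J_\lambda(u)-\frac1{2\lambda}\int|\nabla(v-u)|^2d\omega$, and so $v=u$. Adding a constant to $u$ gives a solution of \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
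A nonzero axially symmetric solution exists for $4<\lambda<6$ by \cite{Lin} (see also \cite[Section 6]{SSTW}), and for $\lambda>6$ by Lemma \ref{exist}. Proposition \ref{axial} then gives part (1) and case (b). Case (a) reduces to (b) by Lemma \ref{sstw}.

In case (c), apply Proposition \ref{two} to $u$ and its composition with the antipodal map. Their difference is odd, hence orthogonal to the spherical harmonics of degree $2$. So $u$ is even, and case (a) applies.
\end{proof}

\section{Even solutions for $\lambda>8$}\label{beyond}

Let $G$ be the group generated by $-\mathrm{id}$ and the rotation by $\pi/2$ about the $x_3$ axis. Let $H_G$ be the space of $G$-invariant functions in $H^1(S^2)$ with mean zero. For $u\in H_G$, put
$$d\mu_u=\frac{e^ud\omega}{\int e^ud\omega},\qquad N(u)=\int(1-x_3^2)^3d\mu_u .$$

\begin{lem}\label{onofri}
For every $u\in H_G$ we have $J_8(u)\ge3-\ln16+\ln N(u)$.
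\end{lem}
\begin{proof}
Onofri's inequality \cite{On} says that $J_2\ge0$ on $H^1(S^2)$. Centre $\zeta$ at a pole. The map $\zeta\mapsto\zeta^4$ pulls $d\omega$ back to $4k\,d\omega$, where
$$k=\frac{4|\zeta|^6(1+|\zeta|^2)^2}{(1+|\zeta|^8)^2}.$$
Applying Onofri's inequality on the target, we find that every $G$-invariant $v$ satisfies
$$\ln\int ke^vd\omega\le\frac1{16}\int|\nabla v|^2d\omega+\int kv\,d\omega .$$
Take $v=u+\varphi$, with $\varphi=2\ln(1+|\zeta|^8)-8\ln(1+|\zeta|^2)$. This function is smooth on $S^2$ and $G$-invariant. It satisfies $\Delta\varphi=8(k-1)$ and $16ke^\varphi=(1-x_3^2)^3$. Expanding and integrating by parts, we get
$$\ln\int(1-x_3^2)^3e^ud\omega-\ln16\le\frac1{16}\int|\nabla u|^2d\omega+\int u\,d\omega+\frac12\int\varphi(k+1)\,d\omega .$$
In the variable $r=|\zeta|^2$, one more integration by parts shows that the last term equals
$$\int_0^\infty\Big(\frac{4r^3}{1+r^4}-\frac4{1+r}\Big)\Big(\frac1{1+r}+\frac1{1+r^4}\Big)dr=-3+4\int_0^\infty\frac{(r^3-1)\,dr}{(1+r)(1+r^4)} .$$
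The last integral is zero, by the substitution $r\mapsto1/r$.
\end{proof}

We use three standard facts.
\begin{enumerate}[]
\item[(F1)] (\cite{CL}; see also \cite{Dj}.) Given five disjoint closed sets $B_i\subset S^2$ and $\sigma,\eta>0$, there is $C$ such that
$$\ln\int e^ud\omega\le\Big(\frac1{20}+\eta\Big)\int|\nabla u|^2d\omega+\int u\,d\omega+C$$
whenever $\mu_u(B_i)\ge\sigma$ for all $i$.
\item[(F2)] (\cite{BM,LS,Li}.) Let $u_j$ solve \eqref{eq} with parameters $\lambda_j\to\lambda>0$. Along a subsequence, either $u_j$ converges smoothly, or $\lambda/2$ is an integer and $e^{u_j}d\omega$ converges weakly to the uniform measure on $\lambda/2$ distinct points.
\item[(F3)] (Struwe's monotonicity trick \cite{ST}, in the form \cite[Theorem 1.1]{Je}.) Let $I_\lambda=\mathcal A-\lambda\mathcal B$ be $C^1$ functionals on a Hilbert space, with $\mathcal A$ coercive and $\mathcal B\ge0$. Suppose that, for all $\lambda$ in an interval, the mountain pass level between two fixed points exceeds the values at both points. Then, for almost every such $\lambda$, there is a bounded Palais--Smale sequence at that level.
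\end{enumerate}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mathcal N=\{u\in H_G:N(u)=9/10\}$. By Lemma \ref{onofri}, $J_8>0.12$ on $\mathcal N$.

We claim that $J_9$ is bounded below on $\mathcal N$. Otherwise, take $u_j\in\mathcal N$ with $J_9(u_j)\to-\infty$ and $\mu_{u_j}\rightharpoonup\mu$. Since $\frac1{20}<\frac1{18}$, (F1) shows that the support of $\mu$ has at most four points. Being $G$-invariant, it is either the pair of poles or a square on the equator. So $\int(1-x_3^2)^3d\mu$ is $0$ or $1$, whereas it must be $9/10$. This proves the claim.

As $J_\lambda$ is affine in $1/\lambda$, there is $\delta\in(0,1)$ such that
$$J_\lambda\ge\tfrac1{10}\quad\text{on }\mathcal N,\qquad\text{for }8\le\lambda\le8+\delta .$$
We have $J_\lambda(0)=0$ and $N(0)=16/35<9/10$. Let $p_1,\dots,p_4$ be a square on the equator, and let $v_\tau$ be the function $-2\sum_i\ln(\tau^{-2}+|x-p_i|^2)$ minus its mean. As $\tau\to\infty$,
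$$N(v_\tau)\to1,\qquad J_\lambda(v_\tau)=\Big(\frac{16}\lambda-2\Big)\ln\tau+O(1).$$
Fix $\lambda_1\in(8,8+\delta)$, and then $\tau$ with $N(v_\tau)>9/10$ and $J_{\lambda_1}(v_\tau)<0$. Every path in $H_G$ from $0$ to $v_\tau$ meets $\mathcal N$. So (F3) applies to $\lambda J_\lambda$ on $H_G$ for $\lambda\in[\lambda_1,8+\delta]$.

Bounded Palais--Smale sequences have convergent subsequences, because $u\mapsto e^u$ is compact from $H^1$ to $L^2$. A critical point on $H_G$ is a critical point on $H^1$, since $J_\lambda$ is invariant under $G$ and under adding constants. Thus, for almost every $\lambda\in(8,8+\delta)$, there is an even solution with $J_\lambda\ge\frac1{10}$. By (F2), there is one for every such $\lambda$.

Suppose that these solutions are axially symmetric along a sequence $\lambda_j\to8$. A weak limit of axially symmetric measures has at most two atoms. So by (F2) a subsequence converges smoothly, to an even solution for $\lambda=8$ with $J_8\ge\frac1{10}$. But by Theorem \ref{main} and Lemma \ref{exist}, every even solution for $\lambda=8$ has $J_8\le0$. This contradiction proves the theorem, after decreasing $\delta$.
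\end{proof}

\section{Rigidity of Hawking mass for surfaces with a lower curvature bound}

We need two known results.

\begin{lem}[\cite{Sun}; see {\cite[Section 5]{SSTW}}]\label{sun}
Let $\Sigma$ be a stable CMC sphere in a three-manifold with $R(g)\ge0$. If $m_H(\Sigma)=0$ and $|\Sigma|=4\pi$, then $\Sigma$ is isometric to $(S^2,e^ug_0)$, where $u$ solves \eqref{eq} with $\lambda=6$.
\end{lem}

\begin{lem}[\cite{Mi,ShT}]\label{ball}
Let $\Omega$ be a compact orientable three-manifold with $R(g)\ge0$ whose boundary is a round unit sphere with $H=2$. Then $\Omega$ is isometric to the Euclidean unit ball.
\end{lem}

\begin{proof}[Proof of Theorem \ref{hawking}]
The hypotheses are scale invariant, so we may take $|\Sigma|=4\pi$. Then $m_H(\Sigma)=0$ gives $H=2$. With $u$ as in Lemma \ref{sun},
$$K_\Sigma=e^{-u}\Big(1-\frac12\Delta u\Big)=3-2e^{-u}.$$
So $K_\Sigma\ge-5$ means $e^u\ge\frac14$. For $\lambda=6$ we have $(\lambda-3)^2/(6\lambda)=\frac14$. Hence condition (c) of Theorem \ref{main} holds, and $u=0$. Lemma \ref{ball} completes the proof.
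\end{proof}

\section{A final remark}\label{final}

Let $4<\lambda\le6$. Every even function satisfies $(\mathcal H)$, since its normal derivative along a great circle takes opposite values at antipodal points. So, by Theorem \ref{main} and Corollary \ref{corH}, evenness, axial symmetry and $(\mathcal H)$ are equivalent for solutions of \eqref{eq}. The conjecture of \cite{SSTW} is thus equivalent to the statement that $0$ and the rotations of $u_\lambda$ are the only solutions.

A counterexample would have a great circle along which its normal derivative never vanishes. For $\lambda=6$, it would satisfy $\max e^u>2$ by \cite[Section 4]{SSTW}, and $u(x)+u(-x)<-\ln16$ at some point by Theorem \ref{main}. Identity \eqref{key} holds for the pair $u(x),u(-x)$ with no size restriction. We do not know how to control its right side where $\rho>4$.

\end{document}
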